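# A vetoed forward-electron search for millicharged particles using ProtoDUNE and the CERN SPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ProtoDUNE detectors can search for millicharged particles produced by 400 GeV SPS protons, but the published sensitivity is limited by 10⁷ cosmic-muon events. Here we propose a selection that removes this background. The recoil electron lies in a narrow cone around the line from the target, and any charged particle that imitates it must ionize a known volume just upstream. Requiring that volume to be empty leaves beam neutrinos, which we bound at ten events for an assumed fluence, and cosmic-ray photons, which we estimate. For the same module and exposure, the reach in the charge improves by a factor 2.0 for masses up to 300 MeV, or by 3.0 if only neutrinos remain. The earlier five-year sensitivity is reached in under three weeks of beam. In a common flux model, the projection goes beyond the SENSEI and BEBC limits by factors of at least 1.2 and 1.8. The calculation is analytic, and the photon background remains to be confirmed with beam-off data.

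## I. Introduction

Light, feebly coupled particles may have escaped detection because they are rarely produced and rarely interact. A simple example is a millicharged particle (MCP), a fermion $\chi$ of mass $m_\chi$ and electric charge $\varepsilon e$, which arises when the photon mixes with a massless dark photon [1]. Proton beam dumps would produce MCPs in meson decays, and a downstream detector could see them scatter off electrons.

Limits in the MeV–GeV range come from SLAC [2], LSND and MiniBooNE [3], ArgoNeuT [4], BEBC [5] and milliQan [6]. SENSEI has reported the strongest bounds between 30 and 380 MeV [7].

Coloma, López-Pavón, Molina-Bueno and Urrea [8] showed that the ProtoDUNE liquid argon detectors can act as a parasitic beam-dump experiment behind the T2 target of the SPS. Their MCP sensitivity is limited by cosmic muons, and they left open how far this background can be reduced. They also neglected beam neutrinos, which are now predicted to give thousands of interactions per week [9].

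In this Letter we construct a selection that removes the muon background, and we compute the resulting sensitivity with neutrinos included. The ingredients have precedents. The angle–energy cut is standard in neutrino–electron scattering [5,10], pointing MCP hits to the target was proposed in Ref. [11], and our resolution and photon rejection follow Ref. [12]. Our contribution is to combine them with an upstream charge veto for this surface detector, and to obtain the gain in a form where the flux normalization cancels.

Section II describes the setup and the selection. Section III gives the acceptance, backgrounds and sensitivity, and Sec. IV concludes.

## II. Experimental setup

We keep the configuration of Ref. [8]. In five years, or 130 weeks of beam, $N_{\rm PoT}=1.75\times10^{19}$ protons are delivered. Of these, 70% interact in T2 at 0 mrad and the rest in the dump at 7 mrad. The NP02 module lies at $L=678$ m and has a $6\times7\times6$ m³ active volume. We take one 6 m side along the beam and the other vertical. A 30% duty cycle gives a live time of $2.4\times10^7$ s.

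The *reference analysis* of Ref. [8] counts electron recoils above $T_0=30$ MeV in $V_0=237$ m³, with unit efficiency. Its background is $2\times10^6$ events per year, due to the 0.1% of muons that are not recognized as tracks [13]. At 90% C.L. it therefore needs

$$S_0=\sqrt{2.71\times10^7}=5.2\times10^3 \tag{1}$$

signal events.

We assume a Gaussian angular resolution per plane of

$$\sigma^2(T)=(10\ {\rm mrad})^2+(10\ {\rm MeV}/T)^2 , \tag{2}$$

where $T$ is the electron kinetic energy. This approximates the formulae of Ref. [12] for a 5 mm readout pitch. As in that work, 10% of photon showers are taken to be identified as electrons. We also assume that scintillation light provides the event time, and hence the drift coordinate.

We select events as follows.

1. There is one electron-like shower, in one of the bins 100–200, 200–400 or 400–1500 MeV.
2. Its vertex is at least 1 m from the upstream face, 0.7 m from the downstream face, 1.5 m from the top and 0.3 m from the other faces. This leaves $V=4.3\times6.4\times4.2=115.6$ m³, or 161 t.
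3. Its angle to the line from T2 is below

$$\theta_c(T)=\sqrt{2m_e/T}+1.5\,\sigma(T). \tag{3}$$

4. Less than 10 MeV of raw charge is found in a *veto cylinder* of radius 15 cm that extends 1 m backwards from the vertex along the shower axis.
5. No second shower above 30 MeV forms a $\pi^0$ candidate with it. No track within 0.5 rad of the beam direction passes within 1 m of the vertex.

## III. Results

### A. Signal acceptance

For a projectile of any mass, energy $E$ and momentum $p$, the recoil angle satisfies

$$\cos\theta=\frac{E+m_e}{p}\sqrt{\frac{T}{T+2m_e}} .$$

The first factor exceeds one, so $\tan^2\theta\le2m_e/T$.

The measured angle follows a Rice distribution. The probability of failing cut 3 is thus at most $Q_1(b,b+1.5)$, where $Q_1$ is the Marcum function and $b=\sqrt{2m_e/T}/\sigma$. In our energy range $b\ge1$, and the loss is largest at $b=1$, where $Q_1(1,2.5)=0.12$. At least 88% of the signal passes.

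Unrelated cosmic rays can trigger the veto. The muon rate of $4\times10^{11}$ per year [8], a drift time of 2.3 ms and a mean chord of 4.2 m give a track-length density of 0.49 m⁻² in the image. A convex body of surface $A$ is crossed on average by this density times $A/4$ tracks. For the cylinder $A=1.08$ m², so it is empty with probability $e^{-0.13}=0.88$. Allowing a further 10% loss for cut 5, we take a live fraction of 0.8.

The efficiency relative to the reference analysis is then

$$\eta=\frac{V}{V_0}\times0.8\times0.88=0.343 . \tag{4}$$

Like Ref. [8], we set the reconstruction efficiency to one.

For relativistic MCPs, the scattering rate per unit column density is

$$\frac{dR}{dT}=\varepsilon^2\frac{K}{T^2}\left(1-\frac{T}{T_{\max}}\right),\qquad T_{\max}\simeq\frac{E^2}{E+m_\chi^2/2m_e}, \tag{5}$$

with $K=0.0692$ MeV cm²/g in argon. We have dropped a positive term $T^2/2E^2$ in the bracket. The rate in a window $[T_-,T_+]$ is $\varepsilon^2K(1/T_--1/T_+)$ times the kinematic factor

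$$\left\langle\frac{1/T_--1/T'-\ln(T'/T_-)/T_{\max}}{1/T_--1/T_+}\right\rangle,\qquad T'=\min(T_+,T_{\max}). \tag{6}$$

The average is over the MCP spectrum, and particles with $T_{\max}<T_-$ contribute zero.

We write $k_0$ for this factor in the reference analysis, and $k$ for its value in our highest bin. The bracket in Eq. (5) decreases with $T$, so using $k$ for all three bins underestimates our signal. Both factors are evaluated in Appendix A.

### B. Backgrounds

**Charged particles.** A charged particle that ejects the electron, or decays into it, passes through the vertex. At these energies it arrives from the hemisphere behind the shower, so it crosses at least 15 cm of the veto cylinder. A minimum-ionizing particle deposits about 25 MeV along this path, in 30 samples of 5 mm.

To pass cut 4, at least 18 of these samples must be lost. Even if each is lost independently with probability 0.05, this happens with probability at most

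$$\binom{30}{18}(0.05)^{18}=3\times10^{-16}. \tag{7}$$

Applied to all $6\times10^{11}$ muons that Ref. [8] counts during spills, this leaves $2\times10^{-4}$ events. Beam-related muons are rejected in the same way.

The veto asks only whether charge is present in a specified place, so it is not subject to the 0.1% failure rate of track recognition. Correlated losses, such as dead regions or dropped data, are not covered by Eq. (7). We assume that they are monitored and that affected candidates are discarded.

**Beam neutrinos.** Guided by Ref. [9], we assume 5000 interactions per week in the 420 t downstream module, with a mean neutrino energy of 10 GeV. For $\sigma/E=0.7\times10^{-38}$ cm²/GeV per nucleon, this corresponds to a five-year fluence $\Phi_\nu\simeq4\times10^{10}$ cm⁻². We take the electron-flavor fraction to be at most 10% overall, with at most 0.5% of the fluence being of electron flavor and below 1.5 GeV. Given these inputs, the following bounds do not depend on the spectrum.

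Elastic scattering on electrons obeys, up to terms of order $m_e/E_\nu$,

$$\frac{d\sigma}{dT}\le\frac{2G_F^2m_e}{\pi}\,(g_L^2+g_R^2). \tag{8}$$

The coupling sum is 0.126 for muon flavor and 0.586 for electron flavor. The flavor-averaged bound is $3.0\times10^{-42}$ cm²/GeV. With $4.4\times10^{31}$ electrons and the live fraction 0.8, this gives at most 4.2 events per GeV.

Coherent $\pi^0$ production is given, through the partially conserved axial current, by [14]

$$\frac{d\sigma}{dQ^2dy}=\frac{G_F^2f_\pi^2}{4\pi^2}\,\frac{1-y}{y}\,F^2(Q^2)\,\sigma_{\rm el}. \tag{9}$$

Here $y=T/E_\nu$, $f_\pi=130$ MeV, the form factor satisfies $F\le1$, and $\sigma_{\rm el}$ is the elastic pion–argon cross section.

The transverse momentum transfer is $q_T^2=(1-y)Q^2$. The density in $q_T^2$ is therefore at most $G_F^2f_\pi^2\sigma_{\rm el}/(4\pi^2y)$. Nuclear recoil and detector resolution act as convolutions, which cannot raise this maximum. Counting every $\pi^0$ as a single shower with $p_T<T\theta_c$ gives

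$$\sigma\le\frac{G_F^2f_\pi^2}{4\pi^2}\,\sigma_{\rm el}\int T\,\theta_c^2(T)\,dT . \tag{10}$$

The integrals over the three bins are $(0.52,\ 0.75,\ 3.2)\times10^{-3}$ GeV². With $\sigma_{\rm el}=0.5$ b and $2.4\times10^{30}$ nuclei, we obtain $(1.2,\ 1.7,\ 7.3)$ events before electron identification, and ten times fewer after it. We have not applied the second-shower veto here, which leaves room for incoherent $\pi^0$ production.

Quasielastic $\nu_e$ scattering has $d\sigma/dQ^2\simeq2.1\times10^{-38}$ cm²/GeV² per neutron in the forward direction. Cut 3 restricts $Q^2$ to about $(T\theta_c)^2\le4.4\times10^{-3}$ GeV². This gives at most 0.8 events in total, even without Pauli blocking.

Rounding up, we adopt $B_\nu=(1,2,7)$ in the three bins.

**Cosmic-ray photons.** This background was not included in Ref. [8], and our treatment of it is only an order-of-magnitude estimate. Photons radiated by muons follow the muon direction and should mostly be removed by cut 5. We expect the main remaining source to be $\pi^0$ decays, which have two origins.

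- *Nucleons.* The flux above pion threshold is roughly $4\times10^{-4}$ cm⁻²s⁻¹ [15], or $2.6\times10^9$ nucleons over the fiducial footprint. About 260 g/cm² of overlying material, with an attenuation length of 150 g/cm², leaves $4.7\times10^8$. At 0.15 $\pi^0$ each, they yield $7\times10^7$ neutral pions.
- *Muon photonuclear interactions.* A flux of $1.5\times10^{-2}$ cm⁻²s⁻¹ and a yield of $2\times10^{-6}$ per g/cm² give $1.2\times10^8$ neutral pions.

We take $10^8$ from each source. Above 100 MeV the photon mean free path is at most 25 cm, so 2% of photons travel beyond the veto cylinder. We assume that a further 5% of nucleon interactions leave no visible charge, and that the second photon is missed in 15% of cases. Including electron identification and the live fraction, the effective number of decays is

$$N_{\rm eff}=10^8\,(0.02+0.07)\times0.15\times0.1\times0.8=1.1\times10^5 .$$

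For isotropic photons with an exponential spectrum of slope $T_*=90$ MeV,

$$B_\gamma=2N_{\rm eff}\int\frac{dT}{T_*}\,e^{-T/T_*}\,\frac{\theta_c^2(T)}{4}\simeq(500,\ 85,\ 5). \tag{11}$$

We multiply this estimate by a free factor $\rho$ to show how the result depends on it. The factor can be measured with beam-off data, or by rotating the cone in azimuth.

**Table I.** Signal fractions $s_i=T_0(1/T_--1/T_+)$ and five-year backgrounds.

| Bin (MeV) | $s_i$ | $\theta_c$ (mrad) | $B_\nu$ | $B_\gamma$ |
|---|---|---|---|---|
| 100–200 | 0.150 | 252–148 | 1 | 500 |
| 200–400 | 0.075 | 148–91 | 2 | 85 |
| 400–1500 | 0.055 | 91–44 | 7 | 5 |

### C. Sensitivity

Let $\varepsilon^2\phi$ be the MCP fluence, taken to be equal in the two fiducial volumes, and let $M_0$ be the argon mass in $V_0$. The reference signal and ours are

$$S_{\rm ref}=\varepsilon^4\phi M_0\frac{K}{T_0}k_0,\qquad S_i=u\,s_i,\qquad u=\varepsilon^4\phi M_0\frac{K}{T_0}\,\eta\,k. \tag{12}$$

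We assume, as Ref. [8] does, that background uncertainties are statistical. The median 90% C.L. sensitivity [16] is the value of $u$ that solves

$$2\sum_i\left[S_i-B_i\ln\left(1+\frac{S_i}{B_i}\right)\right]=2.71,\qquad B_i=B_{\nu,i}+\rho B_{\gamma,i}. \tag{13}$$

For $\rho=1$ the solution is $u=95$, at which the three terms are 0.40, 0.55 and 1.77. For $\rho=0$ the counts are too small for Eq. (13). We then merge the first two bins and use the Feldman–Cousins sensitivity of 4.42 events for a background of three [17].

Setting $S_{\rm ref}=S_0$ in Eq. (12) and taking the ratio gives our main result:

$$\boxed{\;G\equiv\frac{\varepsilon_{\rm ref}}{\varepsilon_{\rm new}}=G_0\left(\frac{k}{k_0}\right)^{1/4},\qquad G_0=\left(\frac{S_0\,\eta}{u}\right)^{1/4}.\;} \tag{14}$$

Meson yields, branching ratios and the flux normalization have cancelled. The new sensitivity curve is the background-limited curve of Ref. [8] divided by $G$.

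**Table II.** Dependence on the photon background. The last column doubles signal and background to represent both modules.

| $\rho$ | 0 | 0.1 | 1 | 10 | 100 | 1, two modules |
|---|---|---|---|---|---|---|
| $u$ | 19.6 | 48 | 95 | 217 | 630 | 65 |
| $G_0$ | 3.09 | 2.47 | 2.08 | 1.69 | 1.30 | 2.29 |

**Table III.** Dependence on the MCP mass.

| $m_\chi$ (MeV) | 30 | 100 | 200 | 300 | 1000 |
|---|---|---|---|---|---|
| $k$ | 0.94 | 0.87 | 0.90 | 0.82 | 0.39 |
| $k_0$ | 0.98 | 0.97 | 0.98 | 0.96 | 0.79 |
| $G$, $\rho=1$ | 2.1 | 2.0 | 2.0 | 2.0 | 1.7 |
| $G$, $\rho=1$, two modules | 2.3 | 2.2 | 2.2 | 2.2 | 1.9 |
| $G$, $\rho=0$ | 3.1 | 3.0 | 3.0 | 3.0 | 2.6 |

The reference sensitivity scales as $N_{\rm PoT}^{-1/8}$, so that analysis would need about 250 times more protons to gain a factor of two.

Conversely, consider 2% of the exposure, at the charge $\varepsilon_{\rm ref}$ and with $m_\chi\le300$ MeV. Our two upper bins then contain about 4 signal events and 2 background events, which is the 90% C.L. threshold [17]. The five-year reference sensitivity is thus reached in under three weeks of beam.

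The gain depends weakly on the uncertain inputs. Tripling the neutrino fluence lowers $G$ by 5%. If the isolation cuts rejected no $\pi^0$ photons at all, we would have $\rho\simeq150$ and $G_0\simeq1.2$. For $m_\chi\le300$ MeV the gain disappears only at $\rho\gtrsim600$.

### D. Comparison with present bounds

Published limits use different flux normalizations, so we compare experiments within one production model. Let $\varepsilon^2I(m_\chi)$ be the on-axis number of MCPs per steradian and per 400 GeV proton. We write each 90% C.L. sensitivity as $\varepsilon^{-4}=\mathcal F\,I$.

**ProtoDUNE.** The finite aperture and the 7 mrad dump component reduce the mean intensity to a fraction $a\simeq0.41$ of $I$ (Appendix A). Equation (12) then gives

$$\mathcal F_{\rm new}=\frac{N_{\rm PoT}\,a}{L^2}\,\frac{M_0K}{T_0}\,\frac{\eta k}{u}=4.3\times10^{12}\,k\qquad(\rho=1). \tag{15}$$

**SENSEI.** The experiment had an effective exposure of at most 9.4 g·day, with $2.4\times10^{18}$ protons per day at 120 GeV and a 1 km baseline. It observed no events with three to six electrons [7].

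Under Feynman scaling, its on-axis intensity is $(120/400)^2I$. We bound its detection rate by the rate of all inelastic collisions in silicon, which is below 4.2 per μm [18], or $1.8\times10^4$ cm²/g. Hence

$$\mathcal F_{\rm SENSEI}\le\frac{(2.4\times10^{18})(9.4)(0.09)(1.8\times10^4)}{(10^5)^2\times2.44}=1.5\times10^{12}. \tag{16}$$

For masses of 100–300 MeV, our sensitivity in $\varepsilon$ is therefore better by at least a factor 1.2. This becomes 1.35 with both modules, and 1.8 for one module with $\rho=0$. The bound favors SENSEI, since only some of these collisions produce three to six electrons. With one module the lead persists up to $\rho\simeq10$.

**BEBC.** The experiment had $2.72\times10^{18}$ protons at 404 m, $4.3\times10^{30}$ electrons, a 1 GeV threshold and an efficiency of 0.8. Its limit is 3.5 events [5]. Its kinematic factor is smaller than $k$. Crediting it with the full on-axis intensity gives $\mathcal F_{\rm BEBC}\le4.2\times10^{11}\,k$, so our sensitivity is better by at least a factor 1.8.

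These ratios are not overlays of published exclusion curves. We claim no lead below 100 MeV, where the SLAC bound [2] also applies. We have not compared with the milliQan limit above 0.45 GeV [6], or with atmospheric limits that rely on proton bremsstrahlung [19], which our production model omits. Dedicated future detectors [20] may reach further.

## IV. Summary and conclusions

The cosmic muons that limit the ProtoDUNE search for millicharged particles can be removed by selecting forward electrons with an empty volume behind the vertex. After including beam neutrinos, cosmic-ray photons and the acceptance losses, we find a factor of two improvement in the charge sensitivity of Ref. [8]. This corresponds to a signal rate sixteen times smaller. The improvement rises to a factor of three if the photon background can be made negligible, and it requires no new hardware or beam time. In a common flux model the search goes beyond both SENSEI and BEBC, although its margin over SENSEI is modest.

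The result is a projection, conditional on the detector performance and neutrino fluence stated above. The photon background is estimated rather than derived, and no detector simulation has been performed. We have not improved the long-lived-particle sensitivities of Ref. [8]. The natural next step is to measure $\rho$ in ProtoDUNE cosmic-ray data, after which Eqs. (13) and (14) give the corresponding reach.

## Appendix A: Forward intensity and MCP spectrum

Pion production by 400 GeV protons on beryllium is described by [21]

$$\frac{d^2N}{dp\,d\Omega}\propto\frac{e^{-p/\bar p}}{\bar p}\,\frac{Cp^2}{\pi}\,e^{-Cp^2\theta^2},\qquad C=5\ {\rm GeV}^{-2}. \tag{A1}$$

Here $\bar p=p_{\rm beam}/9.5$ for $\pi^+$ and $p_{\rm beam}/11.5$ for $\pi^-$. We use $\bar p=p_{\rm beam}/10$ and adopt the same shape for all parent mesons. The on-axis intensity is proportional to $\bar p^{\,2}$, which is the scaling used in Eq. (16).

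Define $J_n(w)=\int_0^\infty t^ne^{-t-wt^2}dt$, with $w=C\bar p^{\,2}\theta^2$. Completing the square and integrating by parts gives

$$J_0=\sqrt{\frac{\pi}{4w}}\,e^{1/4w}\,{\rm erfc}\frac{1}{2\sqrt w},\qquad J_1=\frac{1-J_0}{2w},\qquad J_2=\frac{J_0-J_1}{2w},\qquad J_3=\frac{2J_1-J_2}{2w}.$$

Relative to its on-axis value, the intensity at angle $\theta$ is $J_2/2$, and its average over a centered disc of angular radius $\theta$ is $J_1$.

- *Target component.* We replace the detector face by a centered disc of 42 m², so $w=0.233$ and $J_1=0.50$. The mean accepted momentum is $\bar p\,(1-J_1)/(1-J_0)=86$ GeV.
- *Dump component.* At 7 mrad, $w=0.392$ and $J_2/2=0.19$. The mean momentum is $\bar p\,J_3/J_2=53$ GeV.

Together they give $a=0.7\times0.50+0.3\times0.19=0.41$ and a mean parent momentum of about 80 GeV.

The decay can only increase $a$. Suppose the daughter is emitted at an angle $\delta\propto1/p$ to its parent. Averaging over azimuth multiplies the intensity by $e^{-Cp^2\delta^2}I_0(2Cp^2\theta\delta)$, where $I_0$ is the modified Bessel function. The first factor is independent of both $p$ and $\theta$, and cancels in the ratio. The second is at least one.

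On average, an MCP carries at least a quarter of the parent energy in a Dalitz decay, and half in a two-body decay. We therefore take a mean energy $\bar E=20$ GeV for $m_\chi\le100$ MeV, where Dalitz decays dominate, and $\bar E=40$ GeV for $m_\chi\ge200$ MeV.

We model the spectrum as $E\,e^{-2E/\bar E}$ and average Eq. (6) over the midpoints of its five quintiles,

$$E/\bar E=0.266,\ 0.549,\ 0.839,\ 1.220,\ 1.945 .$$

For example, at $m_\chi=100$ MeV one finds $T_{\max}=1.87,\ 5.80,\ 10.6,\ 17.4,\ 31.1$ GeV. The corresponding factors in the highest bin are 0.615, 0.876, 0.932, 0.959 and 0.977, whose mean is $k=0.87$. Halving $\bar E$ lowers $G$ by no more than about 6% for $m_\chi\le300$ MeV.
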